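\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Holes near polyhedral cones]{Holes in the singular set of minimal surfaces near polyhedral cones}
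\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Edelen and Spolaor proved that a stationary integral varifold close to an integrable polyhedral cone $\bC_0^2\times\R^m$ is a $C^{1,\alpha}$-perturbation of it, provided its singular set has no holes. We show that holes occur at every polyhedral cone $\bC_0\subset\R^3$ other than the tetrahedral one. They can even accumulate at a point where the cone is the tangent cone. We construct a stationary integral varifold in a ball of Euclidean $\R^5$ whose unique tangent cone at $0$ is the cube cone times $\R^2$, and which has smaller density at every other point. We also find holes at a tetrahedral cone with two different real multiplicities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the singular set of a stationary integral varifold $M$ near a polyhedral cone $\bC=\bC_0^2\times\R^m$. Colombo-Edelen-Spolaor \cite{CES} proved that $M$ is a $C^{1,\alpha}$-perturbation of $\bC$ under two hypotheses. The first is integrability of $\bC_0$, which they verified for all $\bC_0\subset\R^3$. The second is a \emph{no-holes} condition: at each scale, $M$ must have points of density at least $\theta_\bC(0)$ near every point of the axis of the cone. We study the second hypothesis.

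\begin{question}\label{q:main}
For which polyhedral cones can the no-holes condition be dropped? Does it at least hold automatically near a point where $\bC$ is a tangent cone?
\end{question}

Several results suggest a positive answer. Simon \cite{Sim93} showed that holes never occur at the triple junction $\bY\times\R^m$. For the tetrahedral cone $\bT\times\R^m$ they are excluded in \cite[Theorem 3.5]{CES} for codimension-one varifolds with a cycle structure. Recently Caselli-Lihn \cite{CL} excluded them at $\bT$ for Almgren-minimal sets in $\R^3$, complementing Taylor's theorem \cite{Tay}. When $m=0$, the second part of Question \ref{q:main} is answered affirmatively by \cite[Theorem 1.2]{CES}.

For curved cones of higher dimension holes are well known. The Hardt-Simon foliation \cite{HS} smooths a minimizing hypercone. Sz\'ekelyhidi \cite{Sz} constructed minimal hypersurfaces with an isolated singularity and a cylindrical tangent cone, and Simon \cite{Sim23} prescribed an arbitrary closed singular set after changing the metric. The last two constructions glue in explicit smooth models. To our knowledge nothing of this kind was available for the cones of \cite{CES}.

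\vspace{5mm}

There are eight polyhedral cones in $\R^3$. Our first result answers the first part of Question \ref{q:main} for all of them, among varifolds with a cycle structure.

\begin{theorem}[Holes at every cone but one]\label{thm:holes}
Let $\bC_0^2\subset\R^3$ be a polyhedral cone not congruent to $\bT$, let $m\ge0$, and let $\bC=\bC_0\times\R^m$. There are stationary integral varifolds $M_k$ in $B_1\subset\R^{3+m}$, each with a cycle structure, such that $M_k\to\bC$ with multiplicity one and
\[
\theta_{M_k}(X)<\theta_\bC(0)\quad\text{for all }X\in B_{1/2}.
\]
Thus $\bT$ is the only polyhedral cone in $\R^3$ for which the $\eps$-regularity theorem \cite[Theorem 3.5]{CES} holds.
\end{theorem}

Our main result answers the second part.

\begin{theorem}[An isolated polyhedral point]\label{thm:isolated}
Let $\bC_0\subset\R^3$ be the cone over the edges of a cube, and $\bC=\bC_0\times\R^2$. There is a stationary integral $4$-varifold $M$ in $B_1\subset\R^5$, with a cycle structure, such that:
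\begin{enumerate}
\item $\bC$, with multiplicity one, is the unique tangent cone of $M$ at $0$;
\item $R^{-6}\int_{B_R}d_\bC^2\,d\mu_M\le cR^{3/2}$ for all $R\le1$;
\item $\theta_M(X)<\theta_\bC(0)$ for all $X\in B_1\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The cone has a whole $2$-plane of points of density $\theta_\bC(0)$, while $M$ has exactly one. So \cite[Theorem 1.2]{CES} does not extend to cones with an axis, even when the cross-section is integrable, the metric is Euclidean, and the excess decays at a power rate.

It remains to consider the tetrahedral cone without a cycle structure. For $0<w<\sqrt2$ let $\bT_w$ be the stationary tetrahedral cone in which two opposite wedges have multiplicity $w$ and the other four have multiplicity $1$ (see Section \ref{sec:tetra}). Then $\bT_1=\bT$, and every $\bT_w$ has smaller density than a double plane.

\begin{theorem}[A hole at a weighted tetrahedral cone]\label{thm:tetra}
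There are $w\in(1,\sqrt2)$ and a stationary rectifiable varifold $M$ in $\R^3$, with multiplicities $1$ and $w$, such that $R^{-1}M\to\bT_w$ as $R\to\infty$, and whose only singularities are two disjoint smooth triple-junction curves.
\end{theorem}

This surface has the topology of Hardt's proposed soap film on a tetrahedral frame; see \cite{LM}, \cite{BPP}, \cite{CL}.

\begin{remark}
We do not settle the case $w=1$. Whether a stationary integral varifold with no further structure can have a hole at $\bT$ remains open. Theorem \ref{thm:tetra} shows that a proof of the contrary cannot rest only on stationarity, the topology of the cone, and densities lying in $[1,2)$. We also point out that the varifolds of Theorems \ref{thm:holes} and \ref{thm:isolated} may have small pieces of higher multiplicity inside the holes, and we do not claim that they are Almgren-minimal.
\end{remark}

\vspace{5mm}

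In proving the first two theorems we never construct a model for the hole. We give each pair of chambers of $\bC$ an integer surface tension for which $\bC$ is calibrated in the sense of Lawlor-Morgan \cite{LM} (compare Choe \cite{Choe}). Minimizers for these tensions are stationary integral varifolds, and they resolve the singularity by themselves. The main analytic point is that their excess cannot concentrate on the axis. In \cite{Sim93} and \cite{CES} this is deduced from the no-holes condition. Here it follows from a Hardy inequality that is valid in the presence of holes.

\section{Notation and preliminaries}

Points of $\R^{n+1}=\R^3\times\R^m$ are written $X=(x,y)$, and $r=|x|$. The \emph{axis} is $\{r=0\}$, and $d_A$ is the distance to a set $A$. For an $n$-varifold $M$ we write $\mu_M$ for its mass measure, $H_M$ for its mean curvature, and $\theta_M(X)=\lim_{R\to0}R^{-n}\mu_M(B_R(X))$. We use freely the monotonicity formula, upper semicontinuity of the density, and Allard's compactness theorem \cite{Sim83}. An integral varifold has a \emph{cycle structure} if its underlying rectifiable set is the union of those of countably many integral currents without boundary.

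\subsection{Polyhedral cones}

A cone $\bC_0\subset\R^3$ is \emph{polyhedral} if its link is a multiplicity-one geodesic net whose arcs meet in threes at $120^\circ$, and $\bC_0$ is not invariant under any translation. There are eight such cones. Their links are connected and have different numbers of edges \cite{Tay}, \cite{CES}. The density of $\bC=\bC_0\times\R^m$ is smaller than $\theta_\bC(0)$ off the axis.

The complement of $\bC_0$ consists of convex \emph{chambers} $C(1),\dots,C(q)$. Call $i,j$ \emph{adjacent} if $C(i)$ and $C(j)$ share a wedge $W(ij)$, and let $\nu_{ij}$ be its unit normal pointing into $C(i)$. The sets $W(ij)\times\R^m$ are the \emph{faces} of $\bC$. The three normals around a singular ray sum to zero, so there are vectors $l_1,\dots,l_q\in\R^3$ with
\[
l_i-l_j=\nu_{ij}\quad\text{for adjacent }i,j.
\]
The function $f$ equal to $l_i\cdot x$ on $C(i)$ is continuous, with a convex kink across each wedge. Hence $f(x)=\max_i l_i\cdot x$. The $\nu_{ij}$ span $\R^3$, so $q\ge4$. If $q=4$, the $l_i$ are affinely independent, all pairs are adjacent, and $\bC_0$ is congruent to $\bT$.

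Let $\sigma_{ij}$ be the distance from $i$ to $j$ in the adjacency graph. It is an integer-valued metric, and $\sigma_{ij}\ge|l_i-l_j|$.

\subsection{Clusters, excess}

A \emph{cluster} in an open set $U\subset\R^{n+1}$ is a function $u\in BV_{loc}(U;\{l_1,\dots,l_q\})$. Let $J$ be its jump set, with unit normal $\bn$. At a point of $J$ with trace $l_i$ on the side of $\bn$ and $l_j$ on the other side, put $\sigma=\sigma_{ij}$ and $\nu=(l_i-l_j)/\sigma$. Then $|\nu|\le1$. Let $M_u$ be the integral varifold with mass measure $\mu_u=\sigma\haus^n\llcorner J$. It has a cycle structure, given by the boundaries of the sets $\{u=l_i\}$. We call $u$ \emph{stationary} if $M_u$ is. We have
\[
Du=\nu\otimes\bn\,\mu_u,\qquad \Div u=\nu\cdot\bn\,\mu_u .
\]
The cluster $u_\bC=\nabla f$ has varifold $\bC$, and $\Div u_\bC=\mu_\bC$.

\begin{definition}
The \emph{tilt measure} and \emph{height function} of $u$ are
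\begin{equation}\label{eqn:tilt}
\ex_u=\mu_u-\Div u\ \ge\ \tfrac12|\bn-\nu|^2\mu_u,\qquad g_u=f(x)-u\cdot x\ \ge0 .
\end{equation}
For $p\in\R^3$ we also set $g_{u,p}=f(x-p)-u\cdot(x-p)\ge0$. The scale-invariant \emph{excess} is
\[
E(u,R)=R^{-n}\ex_u(B_R)+R^{-n-2}\int_{B_R}g_u .
\]
\end{definition}

For a sequence $u_k$ we write $M_k,\mu_k,\ex_k,g_k$. For a single cluster we often omit the subscript.

\subsection{Compatible Jacobi fields}

The following is the codimension-one form of the definition in \cite{CES}, with finite energy added.

\begin{definition}
A \emph{Jacobi field} on $\bC\cap B_R$ is a collection of harmonic $H^1$ functions $v_{ij}=-v_{ji}$ on the faces in $B_R$, which are $C^1$ up to the edges away from the axis, and which satisfy two conditions along the edge common to chambers $i,j,k$: the sum $v_{ij}+v_{jk}+v_{ki}$ vanishes, and these three functions have the same conormal derivative. We put
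\[
E(v,\rho)=\tfrac12\rho^{-n}\int_{\bC\cap B_\rho}|\nabla v|^2+\tfrac12\rho^{-n-2}\int_{\bC\cap B_\rho}v^2 .
\]
\end{definition}

\section{Main Theorems}\label{sec:main}

By the \emph{cube setting} we mean the following. We take $m=2$ and identify $\R^2$ with $\C$. The chambers are indexed by $i\in\{\pm1,\pm2,\pm3\}$, with $l_i=e_i/\sqrt2$ and $e_{-i}=-e_i$. Thus $\sigma_{ij}=2$ if $j=-i$, and all other pairs are adjacent.

Let $G$ be the finite group of maps $(x,y)\mapsto(Ax,By)$ generated by the three reflections $x_j\mapsto-x_j$ and by the map with
\begin{equation}\label{eqn:twist}
Ae_j=e_{j+1}\quad(j\bmod3),\qquad By=e^{-\mathrm{i}\pi/3}y .
\end{equation}
A cluster is \emph{symmetric} if $u(Ax,By)=Au(x,y)$ for all $(A,B)\in G$. A Jacobi field is symmetric if $v_{Ai,Aj}(Ax,By)=v_{ij}(x,y)$. We write $\omega=e^{2\pi \mathrm{i}/3}$.

Theorem \ref{thm:isolated} rests on two results. The first bounds the decay of the excess from both sides, with no assumption on the singular set.

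\begin{theorem}[Two-sided excess decay]\label{thm:decay}
In the cube setting there is an $\eps_0>0$ with the following property. If $u$ is a symmetric stationary cluster in $B_1$ with $E(u,1)\le\eps_0$, then:
\begin{enumerate}
\item[A)] $E(u,1/2)\le\frac13E(u,1)$;
\item[B)] if $E(u,1/2)\ge\frac16E(u,1)$, then $E(u,1/4)\ge\frac16E(u,1/2)$.
\end{enumerate}
\end{theorem}

The second says that the lower bound can be started.

\begin{theorem}[Existence]\label{thm:exist}
In the cube setting, for every $\eps>0$ there is a symmetric stationary cluster $u$ in $B_1$ with $0<E(u,1)\le\eps$ and $E(u,1/2)\ge\frac16E(u,1)$.
\end{theorem}

\subsection{Outline of Proof}

Given $h\in\R^q$, the constants $v_{ij}=h_i-h_j$ form a Jacobi field, which moves each face parallel to itself. These fields form a space of dimension $q-1$, and the translations account for three dimensions. On the other hand, near a point of density $\theta_\bC(0)$ the displacement of the faces must be a translation (Lemma \ref{lem:density}). So when $q\ge5$, imposing a parallel displacement that is not a translation opens a hole. This gives Theorem \ref{thm:holes}.

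For Theorem \ref{thm:isolated} we let the displacement vary along the axis, taking $h_{\pm j}(y)=\re(\omega^jy^2)$. This is a translation only at $y=0$. The group $G$ is chosen so that fields of this form are the symmetric Jacobi fields of lowest degree (Section \ref{sec:jacobi}). Once we know that the excess does not concentrate (Sections \ref{sec:L2} and \ref{sec:blowup}), a three-annulus argument in the spirit of Simon \cite{Sim85} shows that they dominate at all small scales.

Section \ref{sec:tetra}, on Theorem \ref{thm:tetra}, is independent of the rest.

\section{Graphical estimates}

In this section $\bC_0\subset\R^3$ is any polyhedral cone.

\subsection{$\eps$-regularity of Allard and Simon}

We use these theorems in the following form; see also \cite[Theorems 4.5, 4.6]{CES}.

\begin{theorem}[Allard \cite{All}, Simon \cite{Sim93}]\label{thm:AS}
Let $\mathbf P$ be an $n$-plane or $\bY\times\R^{n-1}$. Let $M_k$ be integral varifolds in $B_1$ converging to $\mathbf P$ with multiplicity one.
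\begin{enumerate}
\item[A)] If $\mathbf P$ is a plane and the $M_k$ have no boundary and uniformly bounded mean curvature, then for large $k$ they are multiplicity-one graphs in $B_{1/2}$, converging to $\mathbf P$ in $C^1$.
\item[B)] If the $M_k$ are stationary, then for large $k$ they consist in $B_{1/2}$ of one, respectively three, multiplicity-one graphs over domains in the planes of the sheets of $\mathbf P$. The three graphs have a common edge, which is a graph over the edge of $\mathbf P$. All these graphs have $C^{1,\alpha}$ norm at most $c\,(\int_{B_1}d_{\mathbf P}^2\,d\mu_{M_k})^{1/2}$, where $c$ and $\alpha>0$ depend only on $n$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:graph}
Let $u_k$ be clusters in $U$ with $u_k\to u_\bC$ in $L^1_{loc}$ and $\ex_k(U)\to0$. Suppose the $M_k$ have no boundary and uniformly bounded mean curvature. Then $M_k\to\bC$ with multiplicity one.

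Let $K\subset U$ be a compact convex subset of the interior of the face $W(ij)\times\R^m$, and let $K_a=K+(-a,a)\nu_{ij}$ with $a$ small. For large $k$, $M_k\cap K_a$ is the graph of a function $w_k\to0$ in $C^1(K)$, and for $|p|<a$,
\begin{equation}\label{eqn:slab}
\int_K|\nabla w_k|^2\le3\,\ex_k(K_a),\qquad \frac12\int_K(w_k-\nu_{ij}\cdot p)^2\le\int_{K_a}g_{u_k,p}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu_k=\Div u_k+\ex_k\to\mu_\bC$. Any varifold limit of the $M_k$ is integral, and so equals $\bC$. By monotonicity the supports converge as well. Theorem \ref{thm:AS} A) now gives the graph. The function $u_k$ is locally constant off $\spt\mu_k$, so it equals $l_i$ above the graph and $l_j$ below. Hence $\ex_k(K_a)=\int_K(\sqrt{1+|\nabla w_k|^2}-1)$. Between the graph and the plane $\{\nu_{ij}\cdot(x-p)=0\}$ we have $g_{u_k,p}\ge|\nu_{ij}\cdot(x-p)|$. These two facts give \eqref{eqn:slab}.
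\end{proof}

\subsection{Stationary clusters near the cone}

\begin{lemma}\label{lem:competitor}
Let $\phi_1,\dots,\phi_q$ be smooth functions which vanish near the axis and have compactly supported gradients. Let $u^t(X)=l_i$ where $l_i\cdot x+t\phi_i(X)$ is maximal. For small $t$ this is a cluster, and
\[
\limsup_{t\to0}t^{-2}\ex_{u^t}(\R^{n+1})\le\frac12\sum_{\mathrm{faces}}\int_{W(ij)\times\R^m}|\nabla(\phi_i-\phi_j)|^2 .
\]
\end{lemma}

\begin{proof}
The interface between $l_i$ and $l_j$ lies within $O(t)$ of $(\overline{C(i)}\cap\overline{C(j)})\times\R^m$. For non-adjacent $i,j$ this set is the axis, near which $u^t=u_\bC$, so there is no such interface. For adjacent $i,j$ the interface lies in the smooth hypersurface $\{\nu_{ij}\cdot x+t(\phi_i-\phi_j)=0\}$. There $1-\nu\cdot\bn\le\frac12(1+o(1))t^2|\nabla(\phi_i-\phi_j)|^2$.
\end{proof}

We impose boundary data by a penalty term, which avoids all questions of boundary regularity.

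\begin{lemma}\label{lem:minimize}
Given a cluster $u^0$ in $\R^{n+1}$, there is a cluster $u$, equal to $u^0$ outside $\overline{B_3}$, such that
\begin{equation}\label{eqn:penalty}
\ex_u(\overline{B_3})+\int_{B_3\setminus B_1}|u-u^0|\le\ex_{u^0}(\overline{B_3}).
\end{equation}
The varifold $M_u$ is stationary in $B_1$, and has no boundary and $|H|\le1$ in $B_3$. In the cube setting, $u$ can be taken symmetric if $u^0$ is.

If $u_k^0\to u_\bC$ in $L^1_{loc}$ and $\ex_{u^0_k}(\R^{n+1})\to0$, then the resulting $u_k$ converge to $u_\bC$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
Minimize $\mu_u(\overline{B_3})+\int_{B_3\setminus B_1}|u-u^0|$ among clusters, or symmetric clusters, equal to $u^0$ outside $\overline{B_3}$. We have $|Du|\le\mu_u$. Since $\sigma$ satisfies the triangle inequality, $u\mapsto\mu_u(B_4)$ is lower semicontinuous in $L^1$ \cite{AB}. So a minimizer exists. It satisfies \eqref{eqn:penalty} because $\Div(u-u^0)(\overline{B_3})=0$.

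The flow of a field $Y\in C^1_c(B_3)$ for time $s$ changes the penalty by at most $|s|\int|Y|\,d\mu_u+o(s)$, and does not change it if $\spt Y\subset B_1$. This gives the claims on the first variation. In the symmetric case we apply this to the average of $Y$ over $G$, which has the same first variation and no larger $L^1(\mu_u)$ norm.

For the last claim, the $\mu_k$ are locally bounded, so a subsequence of $u_k$ converges to a cluster $u$, equal to $u_\bC$ outside $\overline{B_3}$. By \eqref{eqn:tilt}, $Du_k-\bn\otimes\bn\,\mu_k\to0$. Thus $Du$ is symmetric and non-negative, and $u=\nabla F$ with $F$ convex and $F=f$ outside $\overline{B_3}$. A convex function has at most one supporting affine function of each slope. So the one of slope $l_i$ is $l_i\cdot x$, and $F=f$.
\end{proof}

\section{$L^2$ estimates}\label{sec:L2}

\subsection{Points of full density}

\begin{lemma}\label{lem:density}
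Let $u$ be stationary in $B_R(P)$, where $P=(p,y_0)$, and suppose $\theta_{M_u}(P)\ge\theta_\bC(0)$. Then
\[
\int_{B_R(P)}g_{u,p}\le R^2\,\ex_u(B_R(P)).
\]
\end{lemma}

\begin{proof}
For almost every $\rho<R$ the divergence theorem gives
\[
\Div u(B_\rho(P))=\frac1\rho\int_{\partial B_\rho(P)}u\cdot(x-p),\qquad \mu_\bC(B_\rho)=\frac1\rho\int_{\partial B_\rho(P)}f(x-p).
\]
By monotonicity $\mu_u(B_\rho(P))\ge\mu_\bC(B_\rho)$. Hence $\int_{\partial B_\rho(P)}g_{u,p}\le\rho\,\ex_u(B_\rho(P))$. Integrate in $\rho$.
\end{proof}

\subsection{A Hardy inequality}

The next estimate holds for every cluster, stationary or not. The vector fields in its proof are modeled on Brakke's calibrations for cones over hypercubes \cite{Bra}.

\begin{prop}\label{prop:hardy}
In the cube setting, let $u$ be a cluster in $U$ and let $\phi\ge0$ be Lipschitz with compact support in $U$. Then
\begin{equation}\label{eqn:hardy}
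\int\phi\,\frac gr+\int\phi\,\frac{d_\bC^2+(x\cdot\bn)^2}{r}\,d\mu\le c\int\phi\,r\,d\ex+c\int g\,|\nabla\phi| .
\end{equation}
\end{prop}

\begin{proof}
Let $\|x\|=\max_j|x_j|$ and $G_i=\|x\|-e_i\cdot x\ge0$. Then $g=G_i/\sqrt2$ where $u=l_i$. Define the Lipschitz vector fields
\[
Z_i=\frac{G_i^2\,e_i+\frac23G_i\,x}{\|x\|},\qquad |Z_i|\le cG_i .
\]
They are divergence-free. On $C(i)$ we have $Z_i=0$. On $C(-i)$ we have $Z_i=-4(e_i\cdot x)e_i+\frac43x$. On the other four chambers the two terms of $Z_i$ have divergences $-2G_i/\|x\|$ and $2G_i/\|x\|$. The field equal to $Z_i$ on $\{u=l_i\}$ is bounded by $cg$, so the divergence theorem gives
\begin{equation}\label{eqn:flux}
\int\phi\,\sigma^{-1}(Z_i-Z_j)\cdot\bn\,d\mu\le c\int g\,|\nabla\phi| ,
\end{equation}
where $l_i,l_j$ denote the traces on $J$.

Put $\Gamma=G_i+G_j$ on $J$. We claim that
\begin{equation}\label{eqn:pointwise}
\Gamma^2/r\le c\,\sigma^{-1}(Z_i-Z_j)\cdot\bn+c'\,r\,(1-\nu\cdot\bn).
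\end{equation}
If $i,j$ are adjacent, then $e_i\cdot e_j=0$ and $(e_i-e_j)\cdot x=G_j-G_i$, so
\[
(Z_i-Z_j)\cdot(e_i-e_j)=\frac{G_i^2+G_j^2-\frac23(G_i-G_j)^2}{\|x\|}\ge\frac{\Gamma^2}{6r}.
\]
Also $|(Z_i-Z_j)\cdot(\bn-\nu)|\le c\Gamma|\bn-\nu|$, and Young's inequality gives \eqref{eqn:pointwise}. If $j=-i$, then $1-\nu\cdot\bn\ge1-1/\sqrt2$ and all other terms are $O(r)$, so \eqref{eqn:pointwise} holds for large $c'$.

By \eqref{eqn:flux} and \eqref{eqn:pointwise}, $\int\phi\,\Gamma^2r^{-1}d\mu$ is bounded by the right side of \eqref{eqn:hardy}. On $J$ we have
\[
|x\cdot\nu|\le\Gamma,\qquad |x\cdot\bn|\le\Gamma+r|\bn-\nu|,\qquad d_\bC\le\Gamma .
\]
For the last inequality, let $x\in C(k)$. One of $i,j$ differs from $k$, say $i$. Then $G_i=(e_k-e_i)\cdot x$, and the plane where this linear function vanishes misses $C(k)$. This bounds the second term of \eqref{eqn:hardy}.

For the first term, $x\cdot\nabla g=g-(x\cdot\nu)(x\cdot\bn)\mu$ as measures. Integrate this against $\phi/\sqrt{r^2+\eps}$ and let $\eps\to0$, to get
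\[
3\int\phi\,\frac gr=\int\phi\,\frac{(x\cdot\nu)(x\cdot\bn)}r\,d\mu-\int g\,\frac{x\cdot\nabla\phi}r .
\]
The right side has already been estimated.
\end{proof}

\subsection{Estimates on the axis}

\begin{lemma}\label{lem:stationary}
If $u$ is stationary in $U$ and $\phi\in C^1_c(U)$, then
\[
2\int\phi\,d\ex\le-\int x\cdot\nabla\phi\,d\ex+\int(x\cdot\bn)\,(\bn-\nu)\cdot\nabla\phi\,d\mu .
\]
\end{lemma}

\begin{proof}
For $Y\in C^1_c(U)$ we have
\[
\int(\Div Y-\bn\cdot D_{\bn}Y)\,d\mu=0,\qquad \int(\nu\cdot\bn\,\Div Y-\bn\cdot D_\nu Y)\,d\mu=0 .
\]
The first identity is stationarity. The second is $\int(\partial_au_a\partial_bY_b-\partial_bu_a\partial_aY_b)=0$. Subtract them and take $Y=\phi\,(x,0)$. With $\bn_y$ the component of $\bn$ along the axis, the result is
\[
2\int\phi\,d\ex+\int\phi|\bn_y|^2d\mu=-\int x\cdot\nabla\phi\,d\ex+\int(x\cdot\bn)(\bn-\nu)\cdot\nabla\phi\,d\mu .\qedhere
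\]
\end{proof}

\section{Jacobi fields}\label{sec:jacobi}

In this section and the next we work in the cube setting. A symmetric Jacobi field is determined by the three functions $v_j=v_{j+1,j+2}$, $j\bmod3$, on the half-faces $\{x_{j+1}=x_{j+2}\ge x_j\ge0\}\times\C$. We identify each of these with $\Lambda\times\C$, where $\Lambda$ is a planar sector of angle
\[
\beta_0=\arctan(1/\sqrt2)<\pi/5 .
\]
Let $\beta\in[0,\beta_0]$ be the angle measured from the side $x_j=0$. Put
\[
S=v_1+v_2+v_3,\qquad V=\sum_j\omega^{-j}v_j,\qquad\text{so that}\quad 3v_j=S+2\re(\omega^jV).
\]

\begin{lemma}\label{lem:jacobi}
A symmetric Jacobi field $v$ on $\bC\cap B_R$ is a sum of homogeneous fields $v^{(\gamma)}$, whose degrees satisfy $\gamma=2$ or $\gamma>5/2$. For $\rho\le R$,
\begin{equation}\label{eqn:expansion}
E(v,\rho)=\sum_\gamma c_\gamma\rho^{2\gamma-2},\qquad c_\gamma=E(v^{(\gamma)},1)\ge0 .
\end{equation}
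The term of degree two is $v^{(2)}_j=\re(\kappa\,\omega^jy^2)$ for some $\kappa\in\C$. For each $\rho\le R$, the number $\kappa$ is a positive multiple of $\int_{(\Lambda\times\C)\cap\partial B_\rho}V\bar y^2$.
\end{lemma}

\begin{proof}
Each $v_j$ is even in $x_j$, so $S$ and $V$ satisfy the Neumann condition on $\{\beta=0\}$. On $\{\beta=\beta_0\}$ the compatibility conditions say that $S=0$ and that $V$ satisfies the Neumann condition. The axis has codimension two in $\Lambda\times\C$, hence zero capacity. So $S$ and $V$ are $H^1$ weak solutions of these boundary problems, and they expand orthogonally in homogeneous solutions. Since $3\sum v_j^2=S^2+2|V|^2$, and likewise for the gradients, we obtain \eqref{eqn:expansion}.

By separation of variables the homogeneous solutions are
\[
r^\lambda\cos(\lambda\beta)\;|y|^{|k|}e^{\mathrm{i}k\arg y}\,P(r^2,|y|^2),
\]
with $k\in\mathbb Z$ and $P$ a homogeneous polynomial. Here $\lambda\beta_0/\pi\in\{0,1,\dots\}$ for $V$, and $\lambda\beta_0/\pi\in\{\frac12,\frac32,\dots\}$ for $S$. Every non-zero $\lambda$ exceeds $5/2$. The symmetry \eqref{eqn:twist} gives $V(\cdot,e^{-\mathrm{i}\pi/3}y)=\omega^{-1}V(\cdot,y)$, so only $k\equiv2\bmod6$ occur in $V$. Thus the only term of degree at most $5/2$ is a multiple of $y^2$ in $V$.
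\end{proof}

\section{Inhomogeneous blow-ups}\label{sec:blowup}

\subsection{Blowing up}

\begin{prop}\label{prop:blowup}
Let $u_k$ be stationary clusters in $B_1$ with $E(u_k,1)\le\delta_k^2$, where $0<\delta_k\to0$. Along a subsequence, the functions $w_k/\delta_k$ of Lemma \ref{lem:graph} converge to a Jacobi field $v$ on $\bC\cap B_1$ with $E(v,1)\le1$, and
\begin{equation}\label{eqn:strong}
\delta_k^{-2}\ex_k\to\tfrac12|\nabla v|^2\mu_\bC,\qquad \delta_k^{-2}g_k\,dX\to\tfrac12v^2\mu_\bC
\end{equation}
as Radon measures in $B_1$. In particular $\delta_k^{-2}E(u_k,\rho)\to E(v,\rho)$ for $\rho<1$. If the $u_k$ are symmetric, so is $v$.
\end{prop}

\begin{proof}
Since $\int g_k\to0$, we have $u_k\to u_\bC$ in $L^1$, and Lemma \ref{lem:graph} applies. By Proposition \ref{prop:hardy}, for every $\rho<1$,
\begin{equation}\label{eqn:nonconc}
\int_{B_\rho}\frac{g_k}r+\int_{B_\rho}\frac{d_\bC^2+(x\cdot\bn)^2}r\,d\mu_k\le c(\rho)\,\delta_k^2 .
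\end{equation}
So by Theorem \ref{thm:AS} B), on compact sets off the axis $M_k$ consists of graphs with $C^{1,\alpha}$ norm $O(\delta_k)$. After division by $\delta_k$, a subsequence converges in $C^1$, up to the edges, to harmonic functions $v_{ij}$.

At a point on an edge of $M_k$ the three heights are the numbers $\nu_{ij}\cdot x$, which sum to zero. This gives the first compatibility condition. The three unit normals also sum to zero, by stationarity. In the limit the three gradients of $v$ sum to zero, which gives the second condition. On compact sets off the axis, the $C^1$ convergence yields \eqref{eqn:strong}, as well as
\[
\delta_k^{-1}(\bn-\nu)\to-\nabla v,\qquad \delta_k^{-1}x\cdot\bn\to v-r\partial_rv .
\]
In particular $E(v,1)\le1$, and $v$ is a Jacobi field.

It remains to rule out concentration on the axis. For $g_k$ this follows from \eqref{eqn:nonconc}. For $\ex_k$, fix $\rho<\rho'<1$. For small $\tau$ let $A_\tau=\{\tau\le r\le2\tau,\ |y|\le\rho'\}$, and
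\[
a(\tau)=\tau^{-2}\int_{\bC\cap A_\tau}v^2,\qquad b(\tau)=\int_{\bC\cap A_\tau}|\nabla v|^2 .
\]
Apply Lemma \ref{lem:stationary} with $\phi=\chi(y)\zeta(r)$. Here $\chi=1$ for $|y|\le\rho$ and $\chi=0$ for $|y|\ge\rho'$, while $\zeta=1$ for $r\le\tau$, $\zeta=0$ for $r\ge2\tau$, and $|\zeta'|\le2/\tau$. We get
\begin{align*}
\ex_k(\{r\le\tau,|y|\le\rho\})&\le c\,\ex_k(A_\tau)+\frac c\tau\int_{A_\tau}|x\cdot\bn||\bn-\nu|\,d\mu_k\\
&\quad+c\int_{\{r\le2\tau,\,|y|\le\rho'\}}|x\cdot\bn||\bn-\nu|\,d\mu_k .
\end{align*}
By \eqref{eqn:tilt} and \eqref{eqn:nonconc} the last term is at most $c\sqrt\tau\,\delta_k^2$. Therefore
\begin{equation}\label{eqn:tube}
\limsup_k\delta_k^{-2}\ex_k(\{r\le\tau,|y|\le\rho\})\le c\left(b(\tau)+\sqrt{a(\tau)b(\tau)}+\sqrt\tau\right).
\end{equation}
Integrating $\partial_rv$ along rays and using Cauchy-Schwarz gives $a(2^{-s})\le cs$ for large integers $s$. Since $\sum_sb(2^{-s})<\infty$, we have $\liminf_s s\,b(2^{-s})=0$. So the right side of \eqref{eqn:tube} tends to zero along a sequence $\tau\to0$.
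\end{proof}

\subsection{Non-linear decay: Proof of Theorem \ref{thm:decay}}

If $E(u,1)=0$ there is nothing to prove. Suppose A) or B) fails for a sequence $u_k$ with $\delta_k^2=E(u_k,1)\to0$. Let $v$ be the symmetric Jacobi field of Proposition \ref{prop:blowup}. Put $t_\gamma=2^{2-2\gamma}$, so that $t_\gamma=1/4$ or $t_\gamma<1/8$.

By \eqref{eqn:expansion}, $E(v,1/2)\le1/4$. So A) holds for large $k$.

If B) fails along the sequence, then
\[
E(v,1)\le1\le6E(v,1/2),\qquad E(v,1/4)\le\tfrac16E(v,1/2).
\]
It follows that
\[
\sum_\gamma c_\gamma\left(t_\gamma-\tfrac16\right)^2=E(v,1/4)-\tfrac13E(v,1/2)+\tfrac1{36}E(v,1)\le0 .
\]
Thus $v=0$, contradicting $E(v,1/2)\ge1/6$. \qed

\subsection{Proof of Theorem \ref{thm:exist}}

Fix a smooth function $\eta=\eta(r,|y|)\ge0$, compactly supported in $B_2\setminus\{r=0\}$, which does not vanish identically on $\partial B_1$. Let
\[
\phi_{\pm j}=\eta\,\re(\omega^jy^2),\qquad j=1,2,3 .
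\]
Take $t_k\downarrow0$ and let $u_k^0=u^{t_k}$ be the clusters of Lemma \ref{lem:competitor}. They are symmetric and equal $u_\bC$ outside $B_2$. Let $u_k$ be the symmetric clusters of Lemma \ref{lem:minimize}. By \eqref{eqn:penalty}, and Proposition \ref{prop:hardy} with $\phi=1$ on $B_4$,
\begin{equation}\label{eqn:start}
\ex_k(\R^5)+\int_{\R^5}g_k+\int_{B_3\setminus B_1}|u_k-u_k^0|\le ct_k^2 .
\end{equation}
Lemma \ref{lem:graph} applies in $B_3$. By \eqref{eqn:slab} and \eqref{eqn:start}, a subsequence of $w_k/t_k$ converges, locally weakly in $H^1$ inside each face, to a function $v$ which lies in $H^1$ of the whole face in $B_3$. By Proposition \ref{prop:blowup} we may assume that $v$ is a symmetric Jacobi field in $B_1$, and that $t_k^{-2}E(u_k,\rho)\to E(v,\rho)$ for $\rho<1$.

The last term of \eqref{eqn:start} controls the $L^1$ distance between the graphs of $u_k$ and $u_k^0$ outside $B_1$, and it is $o(t_k)$. Hence $v_{ij}=\phi_j-\phi_i$ there, that is,
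\[
V=-\tfrac{3\sqrt3}2\,\mathrm{i}\,\eta\,y^2\qquad\text{in }B_3\setminus B_1 .
\]
Since $V\in H^1$, its inner trace on $\partial B_1$ is given by the same formula. So $\kappa\ne0$ in Lemma \ref{lem:jacobi}, and $E(v,\rho/2)/E(v,\rho)\to1/4$ as $\rho\to0$. Fix $\rho<1$ for which this ratio exceeds $1/6$. For large $k$ the cluster $u_k(\rho\,\cdot)$ has the required properties. \qed

\section{Corollaries}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Take $u$ from Theorem \ref{thm:exist} with $\eps=\eps_0$. Iterating Theorem \ref{thm:decay} gives
\begin{equation}\label{eqn:twosided}
0<\tfrac16E(u,2^{-s})\le E(u,2^{-s-1})\le\tfrac13E(u,2^{-s}),\qquad s=0,1,2,\dots
\end{equation}
In particular $E(u,R)\le cR^{3/2}$. By Lemma \ref{lem:graph}, $R^{-1}M_u\to\bC$ with multiplicity one as $R\to0$. Proposition \ref{prop:hardy} gives the rate (2) for $R\le1/2$. We show that (3) holds in some ball about $0$. The theorem then follows by rescaling.

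Suppose instead that there are points $P_k\to0$, $P_k\ne0$, of density at least $\theta_\bC(0)$. Choose dyadic $R_k$ with $R_k/2<|P_k|\le R_k$. Put $u_k=u(R_k\,\cdot)$ and $\delta_k^2=E(u_k,1)$. By \eqref{eqn:twosided}, $E(u_k,2^s)\le6^s\delta_k^2$ for each fixed $s$ and all large $k$. Proposition \ref{prop:blowup} and a diagonal argument give a symmetric Jacobi field $v$ on all of $\bC$, with
\[
E(v,1)=1,\qquad E(v,2^s)\le6^s\quad\text{for all }s\ge0 .
\]
A term of degree $\gamma>5/2$ would make $E(v,2^s)$ grow faster than $8^s$. Hence $v_j=\re(\kappa\,\omega^jy^2)$ with $\kappa\ne0$.

Write $P_k/R_k=(p_k,y_k)$. By upper semicontinuity of the density, a subsequence converges to a point $P=(0,y_0)$ of the axis, and $y_0\ne0$. Lemma \ref{lem:density} and \eqref{eqn:slab} show that $w_k-\nu_{ij}\cdot p_k$ is $O(\delta_k)$ in $L^2$ on compact pieces of each face near $P$. So is $w_k$. As the $\nu_{ij}$ span $\R^3$, we may assume $p_k/\delta_k\to\xi\in\R^3$.

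Apply Lemma \ref{lem:density} and \eqref{eqn:slab} again with any radius $R\le1$, and pass to the limit using \eqref{eqn:strong}. This gives
\[
\sum_{\mathrm{faces}}\int_{(W(ij)\times\C)\cap B_R(P)}(v_{ij}-\nu_{ij}\cdot\xi)^2\le R^2\int_{\bC\cap B_{2R}(P)}|\nabla v|^2\le cR^6 .
\]
Divide by $R^4$ and let $R\to0$. We find $v_{ij}(P)=\nu_{ij}\cdot\xi$ on every face. The symmetry $x\mapsto-x$ gives $v_{-i,-j}(P)=v_{ij}(P)$, whereas $\nu_{-i,-j}=-\nu_{ij}$. So all $v_{ij}(P)$ vanish. Then $\re(\kappa\,\omega^jy_0^2)=0$ for $j=1,2,3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holes}]
By taking products with $\R^m$, it suffices to treat $m=0$. Since $q\ge5$, there is an $h\in\R^q$ which is not of the form $h_i=l_i\cdot\xi+\mathrm{const}$.

A point has zero capacity in two dimensions. So there are smooth radial functions $\eta_k$, vanishing near $0$ and equal to $1$ outside $B_{1/2}$, with $\int_\bC|\nabla\eta_k|^2\to0$. Apply Lemma \ref{lem:competitor} with $\phi_i=\eta_kh_i$. We obtain $t_k\downarrow0$ and clusters $u_k^0\to u_\bC$ with $\ex_{u_k^0}(\R^3)=o(t_k^2)$. The clusters $u_k$ of Lemma \ref{lem:minimize} are stationary in $B_1$ and satisfy
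\begin{equation}\label{eqn:small}
\ex_k(\R^3)+\int_{B_3\setminus B_1}|u_k-u_k^0|=o(t_k^2).
\end{equation}
By Lemma \ref{lem:graph}, $M_k\to\bC$ with multiplicity one in $B_3$.

In the interior of each wedge choose a compact convex set $K\subset B_3$ whose relative interior meets both $B_{1/4}$ and $B_3\setminus\overline{B_2}$. By \eqref{eqn:slab} and \eqref{eqn:small}, $\nabla w_k=o(t_k)$ in $L^2(K)$, and $w_k=t_k(h_j-h_i)+o(t_k)$ in $L^1(K\setminus B_2)$. The Poincar\'e inequality gives
\[
w_k/t_k\to h_j-h_i\quad\text{in }L^2(K).
\]
Suppose that along a subsequence there are points $p_k\in B_{1/2}$ with $\theta_{M_k}(p_k)\ge\theta_\bC(0)$. Then $p_k\to0$ by upper semicontinuity. Lemma \ref{lem:density} with $R=1/2$, together with \eqref{eqn:slab} and \eqref{eqn:small}, gives $w_k-\nu_{ij}\cdot p_k=o(t_k)$ in $L^2(K\cap B_{1/4})$. Hence $p_k/t_k$ converges to a vector $\xi$ with $(l_i-l_j)\cdot\xi=h_j-h_i$ for all adjacent $i,j$. So $h_i+l_i\cdot\xi$ is independent of $i$, contrary to the choice of $h$.

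Finally, a stationary $C^1$-perturbation of $\bC$ has points of density $\theta_\bC(0)$. Indeed, its tangent cone along the image of the axis comes from an equiangular net with as many edges as that of $\bC_0$, and so is congruent to $\bC$. This proves the last sentence of the theorem.
\end{proof}

\section{Weighted tetrahedral cones}\label{sec:tetra}

In this section $(x,y,z)$ are coordinates on $\R^3$. For $0<a<1/\sqrt2$ put $b=\sqrt{1-a^2}$, $c=\sqrt{1-2a^2}$ and $w=2a$. The cone $\bT_w$ consists of the graph $\{cz=a(|y|-|x|)\}$ with multiplicity $1$, and the two \emph{fins}
\[
\{x=0,\ cz\ge a|y|\},\qquad\{y=0,\ cz\le-a|x|\}
\]
with multiplicity $w$. The wedge of the graph over $\{x,y\ge0\}$ has unit normal $\nu=(a,-a,c)$. It is spanned by $\tau_1=(0,c,a)/b$ and $\tau_2=(c,0,-a)/b$, which make the angle $\vartheta=\arccos(-a^2/b^2)$. The density of $\bT_w$ is $2\vartheta+4a\arccos(a/b)$. Its derivative in $a$ is $4\arccos(a/b)>0$, and it tends to $2\pi$ as $a\to1/\sqrt2$.

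We construct a surface from its Gauss image, as Huff \cite{Huff} did for soap films on tetrahedra. It resembles the Chen-Gackstatter surface \cite{CG} with two fins attached, and as there, one period has to vanish.

\subsection{The immersion}

For $0<a\le1/\sqrt2$ let
\[
\cG_a=\bbS^2\setminus\{N:\ |N_1|\le a,\ |N_2|\le a,\ N_3\ge0\}.
\]
In the coordinate $\zeta=(N_1-\mathrm{i}N_2)/(1-N_3)$ this is a Jordan domain bounded by four circular arcs, and it has the symmetries of a square. Let $F_a=s+\mathrm{i}t$ be the conformal map from $\cG_a$ onto $(-1,1)^2$ with $F_a(0)=0$ and $F_a'(0)>0$. It respects the symmetries, takes corners to corners, and extends conformally across the open arcs by reflection.

Let $N(s,t)$ be its inverse, and $\lambda=|N_s|^2=|N_t|^2$. Define $X=(x,y,z)$ on the closed square minus its corners by
\[
X_s=N_s/\lambda,\qquad X_t=-N_t/\lambda,\qquad X(0,0)=0 .
\]
We have $2\lambda N_{st}=\lambda_tN_s+\lambda_sN_t$ and $\lambda(N_{ss}-N_{tt})=\lambda_sN_s-\lambda_tN_t$. So $X$ is well defined, conformal and harmonic. It is a minimal immersion with normal $N$. The reflections $s\mapsto-s$ and $t\mapsto-t$ act on $X$ as $x\mapsto-x$ and $y\mapsto-y$. Moreover
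\begin{equation}\label{eqn:swap}
X(t,s)=\Sigma X(s,t),\quad N(t,s)=-\Sigma N(s,t),\qquad\text{where }\Sigma(x,y,z)=(y,x,-z).
\end{equation}
On the segment $\{t=0,\ 0\le s\le1\}$,
\begin{equation}\label{eqn:bottom}
N=(\sin\varphi,0,-\cos\varphi),\qquad X_s=(\cos\varphi,0,\sin\varphi)/\varphi_s,
\end{equation}
where $\varphi$ increases from $0$ to $\pi-\arcsin a$, and $\zeta=\tan(\varphi/2)$. On the side $\{s=1\}$,
\begin{equation}\label{eqn:side}
\begin{gathered}
N=(a,-b\sin\psi,b\cos\psi),\\
X_t/|X_t|=(0,\cos\psi,\sin\psi),\qquad X_s/|X_s|=(-b,-a\sin\psi,a\cos\psi),
\end{gathered}
\end{equation}
where $\psi$ increases from $-\arcsin(a/b)$ to $\arcsin(a/b)$. So this side is mapped to a convex curve in the plane $\{x=\Pi(a)\}$, where
\begin{equation}\label{eqn:period}
\Pi(a)=\int_0^{\pi-\arcsin a}\cos\varphi\,\Big(\frac{ds}{d\varphi}\Big)^2d\varphi=\frac12\int_0^{(1+b)/a}(1-\zeta^2)F_a'(\zeta)^2\,d\zeta .
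\end{equation}

Now let $a<1/\sqrt2$. The corner $(1,1)$ corresponds to $N=\nu$. By \eqref{eqn:swap} and \eqref{eqn:side}, the two arcs leave $\nu$ in the directions $\tau_1$ and $-\tau_2$, so $\cG_a$ has interior angle $\pi+\vartheta$ there. Put $\xi=(1-s)+\mathrm{i}(1-t)$ and $\gamma=2+2\vartheta/\pi<4$. A M\"obius map straightens both arcs, and Schwarz reflection then shows that $\xi^{1-\gamma}d\zeta/d\xi$ has a non-zero limit at $\xi=0$. Consequently
\begin{equation}\label{eqn:end}
|N-\nu|=O(|\xi|^\gamma),\qquad |dX|=O(|\xi|^{1-\gamma}).
\end{equation}
It also follows that $dX$ tends to a constant injective conformal linear map in the coordinate $\xi^{2-\gamma}$, which ranges near infinity over a sector of angle $\vartheta$. Thus $X$ is proper, and this end is $C^1$-asymptotic after blow-down to the wedge spanned by $\tau_1,\tau_2$.

\subsection{The period problem}

\begin{lemma}\label{lem:period}
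$\Pi$ vanishes at some $a\in(1/2,1/\sqrt2)$.
\end{lemma}

\begin{proof}
By reflection, the $F_a$ are defined and bounded on a neighborhood of the last segment of integration in \eqref{eqn:period}, locally uniformly in $a$. The Carath\'eodory kernel theorem and Vitali's theorem show that $\Pi$ is continuous on $[1/2,1/\sqrt2]$. We show that it changes sign.

\emph{Step 1: $\Pi(a)<0$ for $a\le1/2$.} Consider the form
\[
\alpha=\big((N-\nu)\times dX\big)\cdot(1,1,0)\qquad\text{on }[0,1]^2 .
\]
It is closed because $X$ is minimal, and bounded by \eqref{eqn:end}. By \eqref{eqn:swap} it is odd under $s\leftrightarrow t$, so its integral from $(0,0)$ to $(1,1)$ vanishes. Compute this integral along $\{t=0\}$ and then $\{s=1\}$, using \eqref{eqn:bottom} and \eqref{eqn:side}. With $d\ell$ the arclength of the image,
\[
c\,\Pi(a)=\int_{\{t=0\}}(2a\sin\varphi-1)\,d\ell+\int_{\{s=1\}}(c\cos\psi+a\sin\psi-b)\,d\ell .
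\]
The second integrand is non-positive since $a^2+c^2=b^2$. The first integral is negative when $2a\le1$.

\emph{Step 2: $\Pi(1/\sqrt2)>0$.} Let $a=1/\sqrt2$ and $F=F_a$. Write $\Pi=I_+-I_-$, splitting \eqref{eqn:period} at $\varphi=\pi/2$.

The map $H(p)=\sqrt2\,p/\sqrt{1-p^4}$ takes the unit disk conformally onto the plane slit along the four diagonal rays from the unit circle to infinity. Its image contains $\cG_a$. The normalized conformal map $S$ from the disk to the square is a multiple of $\int_0^p(1+q^4)^{-1/2}dq$. It is concave on $[0,1]$ with $S(1)=1$. The Schwarz lemma for $H^{-1}\circ F^{-1}\circ S$ gives $F(H(p))\ge S(p)\ge p$ for $p\in(0,1)$ with $H(p)\in\cG_a$. In particular
\begin{equation}\label{eqn:schwarz}
F(1/\sqrt2)^2\ge\sqrt5-2,\qquad F(1)^2\ge\sqrt2-1 .
\end{equation}
Over the range $0\le\zeta\le1/\sqrt2$ we have $\int\sec\varphi\,d\varphi=\log(3+2\sqrt2)$. By Cauchy-Schwarz,
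\[
I_+\ge\frac{\sqrt5-2}{\log(3+2\sqrt2)}>0.133 .
\]

To bound $I_-$, note that the cap $\{N_1>1/\sqrt2\}$ lies in $\cG_a$. On it $U=1-s$ is a positive bounded harmonic function, which vanishes on the half of the boundary where $N_3\ge0$. Identify the cap with the unit disk by stereographic projection from $-e_1$. The meridian $\{N_2=0\}$ becomes a diameter, with coordinate $\varrho=\tan(\varphi/2-\pi/4)/\tan(\pi/8)$, and a change of variables gives $I_-=\int_0^1\varrho\,U'(\varrho)^2d\varrho$. By the Poisson formula, $U(\varrho)/U(0)$ is an average of the kernels
\[
P_\tau(\varrho)=\frac{1-\varrho^2}{1+2\tau\varrho+\varrho^2},\qquad0\le\tau\le1 .
\]
For $0\le\varrho\le1$ they satisfy
\[
0\le-\varrho P_\tau'(\varrho)=\frac{4\varrho^2+2\tau\varrho(1+\varrho^2)}{(1+\varrho^2+2\tau\varrho)^2}\le1 .
\]
Hence $0\le-\varrho U'\le U(0)$, and by \eqref{eqn:schwarz},
\[
I_-\le U(0)^2=(1-F(1))^2\le\Big(1-\sqrt{\sqrt2-1}\Big)^2<0.128 .\qedhere
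\]
\end{proof}

Step 1 also shows that this construction gives no surface for $w\le1$.

\subsection{Proof of Theorem \ref{thm:tetra}}

Fix $a$ as in Lemma \ref{lem:period}, so that $w=2a\in(1,\sqrt2)$. We first show that $X$ embeds the open square. Let $Q=(0,1)^2$ and $z_0=z(1,0)>0$.

By \eqref{eqn:bottom}, on the side $\{t=0\}$ of $Q$ the function $x$ first increases from $0$ and then decreases to $\Pi(a)=0$. It vanishes on $\{s=0\}$ and $\{s=1\}$, and it increases from $0$ on $\{t=1\}$. Near the corner $(1,1)$ it is $o(|\xi|^{-2})$ by \eqref{eqn:end}. The Phragm\'en-Lindel\"of principle gives $x>0$ in $Q$. By \eqref{eqn:swap}, also $y>0$ in $Q$.

Since $N_1>0$ in $Q$ and $\nu_1>0$, the map $(y,z)$ is a local diffeomorphism on $Q$ and is proper on $\overline Q\setminus\{(1,1)\}$. As we traverse the sides $\{t=1\}$, $\{s=0\}$, $\{t=0\}$, $\{s=1\}$ in turn, $z$ increases strictly from $-\infty$ to $\infty$. So the boundary is mapped to a simple proper curve. The degree of $(y,z)$ is zero on the side of this curve containing $\{y<0\}$, and hence $\pm1$ on the other side. As the map is open and has constant orientation, it is injective on $Q$.

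The four reflected copies of $X(Q)$ lie in different quadrants of $(x,y)$. The four open half-axes of the square are mapped injectively into the four open half-planes between these quadrants. Thus $X$ is injective on the open square.

Since $\Pi(a)=0$, the two sides $\{s=\pm1\}$ are mapped to the same convex curve $\Gamma_+\subset\{x=0,\ z\ge z_0\}$. Let $D_+$ be the convex region above it in the plane $\{x=0\}$. Put $\Gamma_-=\Sigma\Gamma_+$ and $D_-=\Sigma D_+$. Every point of the image of $X$ in $\{x=0\}\setminus\Gamma_+$ has $z\le0$. So $\overline{D_+}$ meets the image only in $\Gamma_+$, and likewise for $D_-$.

Let $M$ be the image of $X$ with multiplicity $1$, together with $D_\pm$ with multiplicity $2a$. By \eqref{eqn:side}, the outer conormals of the three sheets along $\Gamma_+$ are
\[
(-b,-a\sin\psi,a\cos\psi),\qquad(b,-a\sin\psi,a\cos\psi),\qquad(0,\sin\psi,-\cos\psi).
\]
Their sum with weights $1,1,2a$ is zero, and the same holds along $\Gamma_-$. So $M$ is stationary, and its singular set is $\Gamma_+\cup\Gamma_-$. By the description of the ends, $R^{-1}M\to\bT_w$ as $R\to\infty$. \qed

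\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem{AB} L. Ambrosio and A. Braides, \emph{Functionals defined on partitions in sets of finite perimeter II}, J. Math. Pures Appl. 69 (1990).

\bibitem{BPP} G. Bellettini, M. Paolini and F. Pasquarelli, \emph{Triple covers and a non-simply connected surface spanning an elongated tetrahedron and beating the cone}, Interfaces Free Bound. 20 (2018).

\bibitem{Bra} K. Brakke, \emph{Minimal cones on hypercubes}, J. Geom. Anal. 1 (1991).

\bibitem{CL} M. Caselli and Z. Lihn, \emph{Tetrahedral points and classification of Almgren-minimizing sets in $\R^3$}, arXiv:2610.24362.

\bibitem{CG} C. C. Chen and F. Gackstatter, \emph{Elliptische und hyperelliptische Funktionen und vollst\"andige Minimalfl\"achen vom Enneperschen Typ}, Math. Ann. 259 (1982).

\bibitem{Choe} J. Choe, \emph{Every stationary polyhedral set in $\R^n$ is area minimizing under diffeomorphisms}, Pacific J. Math. 175 (1996).

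\bibitem{CES} M. Colombo, N. Edelen and L. Spolaor, \emph{The singular set of minimal surfaces near polyhedral cones}, J. Differential Geom. 120 (2022). Numbering refers to arXiv:1709.09957.

\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985).

\bibitem{Huff} R. Huff, \emph{Conelike soap films spanning tetrahedra}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{LM} G. Lawlor and F. Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994).

\bibitem{Sim83} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Sim85} L. Simon, \emph{Isolated singularities of extrema of geometric variational problems}, Lecture Notes in Math. 1161, Springer, 1985.

\bibitem{Sim93} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).

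\bibitem{Sim23} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. 197 (2023).

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Minimal hypersurfaces with cylindrical tangent cones}, arXiv:2107.14786.

\bibitem{Tay} J. E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976).

\end{thebibliography}

\end{document}
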